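\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\card}{\operatorname{card}}

\title{Pointwise ergodic theorems for amenable semigroups of contractions and their additive processes}
\author{Claude}
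\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a maximal inequality and a pointwise ergodic theorem for amenable semigroups of operators on Bochner spaces which contract the $L^1$-norm and are uniformly bounded in the $L^\infty$-norm. The operators need not be positive, invertible, or dominated by positive operators. The theorems of Chacon and Brunel and, for unimodular groups, the theorem of Lindenstrauss are special cases. The proof is a filling scheme run along a random increasing path in the semigroup. We deduce that every bounded, additive process on a unimodular amenable group converges almost everywhere along every tempered strong F{\o}lner sequence, which settles a problem left open by Pogorzelski. We also treat additive processes on semigroups and almost-additive processes with integrable boundary terms. As an application, we obtain the uniform approximation of the integrated density of states for finite-range operators on arbitrary ergodic point processes of finite intensity.
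\end{abstract}

\section{Introduction}

Birkhoff's ergodic theorem has been extended in two directions. In the first, the transformation is replaced by operators. \textsc{Dunford} and \textsc{Schwartz} \cite{DS} treated a contraction of $L^1$ and $L^\infty$, and \textsc{Brunel} \cite{Bru} treated finitely many commuting ones, averaged over cubes. \textsc{Chacon} \cite{Cha} treated a single contraction of the Bochner spaces $L^1(\Omega,Y)$ and $L^\infty(\Omega,Y)$, with $Y$ reflexive. His theorem does not reduce to the scalar one, since such an operator need not have a positive contraction as a majorant. A multiparameter version for strongly continuous semigroups is due to \textsc{Hasegawa} and \textsc{Sato} \cite{HS}. In the second direction, one keeps the transformations and replaces $\ZZ$ by an amenable group. After the work of \textsc{Tempelman} and \textsc{Shulman}, cf.\ \cite{Tem}, this led to the theorem of \textsc{Lindenstrauss} \cite{Lin} for tempered F{\o}lner sequences.

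The methods of these two theories do not combine. Covering arguments on a group reach the measure space by transference, which requires operators that essentially commute with taking maxima. Brunel's reduction to one parameter rests on positivity and on the shape of the cube.

The same division appears for bounded, additive processes. These are equivariant, finitely additive set functions with values in $L^1(\Omega,Y)$, and they may be singular, like the counting measure of a point process. Stationary random measures on $\RR^d$ were treated by \textsc{Nguyen} and \textsc{Zessin} \cite{NZ}. \textsc{Sato} \cite{Sat} admits non-invertible operators, but works over $\RR_+^d$ and with positive majorants. \textsc{Pogorzelski} \cite[Section 7]{Pog} admits all unimodular amenable groups. He requires operators dominated by point transformations, a finite measure, an increasing sequence with the Tempelman condition, and \emph{approximability} of the process by processes with values in $L^\infty$. The last assumption was added in a correction, in which the convergence claim for Poisson point processes was withdrawn.

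In this paper we prove one maximal inequality, Theorem~\ref{thm:DET}, which serves both theories. It concerns operators $T_s$, indexed by a subsemigroup $S$ of an amenable group, about which we assume only that they contract $L^1(\Omega,Y)$ and are uniformly bounded on $L^\infty(\Omega,Y)$. The averaging sets have to admit what we call a \emph{coupling}. Every tempered sequence in a group has one, and so does every increasing sequence of boxes in $\NN_0^d$ or $\RR_+^d$ with sides tending to infinity. Each semigroup under consideration contains a coupled F{\o}lner sequence. The resulting pointwise Theorem~\ref{thm:PET} contains the theorems of Chacon and Brunel, and that of Lindenstrauss for unimodular groups. We are not aware of an earlier proof even for two commuting contractions of a Bochner space, cf.\ Corollary~\ref{cor:chacon}.

In the same generality, Theorem~\ref{thm:BAP} gives the almost everywhere convergence of \emph{all} bounded, additive processes. This removes each of the four restrictions from \cite{Pog} listed above. Theorem~\ref{thm:AAP} extends the convergence to almost-additive processes on groups. It is a pointwise counterpart of the mean ergodic theorem in \cite[Section 5]{Pog}, and its boundary terms are only required to be integrable. For non-additive set maps on discrete groups, see also \cite{BI}.

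The proof of the maximal inequality adapts the filling scheme of \textsc{Chacon} and \textsc{Ornstein} \cite{CO,Cha}. Mass is transported along a random path which visits the averaging sets one after another, and a fixed amount is removed wherever the expected mass first becomes large. The growth condition on the sets ensures that the removed mass cannot pile up later. Randomness also enters the arguments of \cite{Lin,NT,CW}, through random coverings or partitions; our proof of the inequality uses neither. For proper semigroups, temperedness alone does not give the maximal inequality, as Example~\ref{exa:fail} shows. Whether it suffices in $L^p$ for $p>1$ is not decided here.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the setting. Couplings are constructed in Section~\ref{sec:coupling}, and the maximal inequality is proved in Section~\ref{sec:DET}. Section~\ref{sec:PET} contains the pointwise ergodic theorem. Additive and almost-additive processes are the subject of Sections~\ref{sec:BAP} and~\ref{sec:AAP}. In Section~\ref{sec:IDS} we apply the results to the integrated density of states.

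\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a locally compact, second countable, unimodular, amenable group with neutral element $e$. We write $|Q|$ and $dg$ for its Haar measure. For $K,Q\subseteq G$, put
\[
\partial_K(Q):=\{g\in G \mid Kg\cap Q\neq\emptyset \text{ and } Kg\setminus Q\neq\emptyset\}.
\]
Directly from the definition one obtains
\begin{equation}\label{eq:bd}
W^{-1}\partial_K(Q)\subseteq\partial_{KW}(Q),\qquad \partial_K(Qg)=\partial_K(Q)g,
\end{equation}
and $K^{-1}Q\subseteq Q\cup\partial_K(Q)$ if $e\in K$.

\begin{Definition}
A sequence $(U_n)$ of compact sets of positive measure is a \emph{F{\o}lner sequence} if $|gU_n\triangle U_n|/|U_n|\to0$ for all $g\in G$. It is a \emph{strong F{\o}lner sequence} if $|\partial_K(U_n)|/|U_n|\to0$ for all compact $K$. It is \emph{tempered} with constant $C$ if
\[
\Big|\bigcup_{j<n}U_j^{-1}U_n\Big|\le C\,|U_n|\qquad\text{for all } n.
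\]
\end{Definition}

Strong F{\o}lner sequences exist, and they are F{\o}lner sequences, cf.\ \cite[Section 2]{Pog}.

We fix a closed subsemigroup $S\subseteq G$ with $e\in S$ and with the following properties.
\begin{enumerate}[(S1)]
\item Every compact subset of $G$ has a left translate and a right translate contained in $S$.
\item $|S\cap V|>0$ for every neighbourhood $V$ of $e$.
\end{enumerate}
Examples are $S=G$, closed convex cones with non-empty interior in $\RR^d$, and countable commutative cancellative monoids inside their groups of fractions. We write $\cF(S)$ for the collection of precompact Borel subsets of $S$.

Let $(\Omega,\mu)$ be a countably generated $\sigma$-finite measure space and let $Y$ be a separable Banach space. Put $\cL:=L^1(\Omega,Y)$ and $|f|(\omega):=\|f(\omega)\|_Y$. Since $\cL$ is separable, weak, strong and Borel measurability of $\cL$-valued maps agree. All integrals of such maps are Bochner integrals, and inequalities between functions on $\Omega$ are meant almost everywhere.

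\begin{Definition}\label{def:rep}
A \emph{representation} of $S$ is a family of bounded linear operators $T_s$ on $\cL$ such that $T_e=I$, $T_{st}=T_tT_s$, and $s\mapsto T_sf$ is measurable for every $f\in\cL$. It is \emph{admissible} if one of the following holds for some $\kappa\ge1$.
\begin{enumerate}[(I)]
\item $\|T_sf\|_1\le\|f\|_1$ and $\|T_sf\|_\infty\le\kappa\|f\|_\infty$ for all $s\in S$ and $f\in\cL$.
\item $S=G$ acts measurably on $\Omega$, preserves $\mu$, and $|T_gf|(\omega)\le\kappa|f|(g\omega)$ for all $g\in G$ and $f\in\cL$.
\end{enumerate}
\end{Definition}

Our main interest is in type (I), which includes the Koopman representation $f\mapsto f(g\,\cdot)$. Type (II) is the setting of \cite[Sections 6 and 7]{Pog}, with $T_g$ standing for the operator denoted there by $T_{g^{-1}}$. In both cases the operators have norm at most $\kappa$ for $\|\cdot\|_1$ and for $\|\cdot\|_\infty$. The map $(s,f)\mapsto T_sf$ is jointly measurable, as it is continuous in $f$. Given sets $U_n\subseteq S$, we write
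\[
A_nf:=|U_n|^{-1}\int_{U_n}T_sf\,ds .
\]

\section{Coupling theorems}\label{sec:coupling}

In a semigroup one can pass from $T_sf$ to $T_tf$ only if $s^{-1}t\in S$. We therefore look for a random path which respects this order and whose increments are spread out.

\begin{Definition}\label{def:coupling}
Let $(U_n)$ be compact subsets of $S$ of positive measure. The sequence is \emph{coupled} with constant $C$ if there are random variables $Z_n$, uniformly distributed on $U_n$, with the following properties, where $\cA_j:=\sigma(Z_1,\dots,Z_j)$.
\begin{enumerate}[(C1)]
\item $Z_j^{-1}Z_n\in S$ almost surely for $j<n$.
\item For each $n$ there is a measure $\rho_n$ on $S$ with $\rho_n(S)\le C$ such that
\[
\PP(Z_j^{-1}Z_n\in\cdot\mid\cA_j)\le\rho_n\qquad\text{for all } j<n.
\]
\item For $n\ge2$ we have $\PP(Z_1^{-1}Z_n\in\cdot\mid\cA_1)\le\tau_n+\sigma_n$, with finite measures on $S$ satisfying $\tau_n(\cdot)\le|\cdot|/|U_n|$, $\tau_n(S)\le C$ and $\sigma_n(S)\to0$.
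\end{enumerate}
\end{Definition}

The essential point in (C2) is that $\rho_n$ depends neither on $j$ nor on the past. Condition (C3) is not needed before Section~\ref{sec:BAP}.

\begin{Proposition}\label{prop:coupling}
\begin{enumerate}[(a)]
\item If $(U_n)$ is tempered with constant $C$ and $U_j^{-1}U_n\subseteq S$ for $j<n$, then it is coupled with constant $C$.
\item Let $(U_n)$ be increasing with $|U_n|\to\infty$, and put $D_n:=\bigcup_{j<n}U_j^{-1}(U_n\setminus U_j)$. If $D_n\subseteq S$ and $|D_n|\le C|U_n|$ for all $n$, then $(U_n)$ is coupled with constant $1+C$.
\item If $(U_n)$ and $(U_n')$ are coupled in $S$ and $S'$ with constants $C$ and $C'$, then $(U_n\times U_n')$ is coupled in $S\times S'$ with constant $CC'$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Take the $Z_n$ independent. Given $\cA_j$, the variable $Z_j^{-1}Z_n$ is uniform on $Z_j^{-1}U_n$. So we may take $\sigma_n=0$, and for $\rho_n=\tau_n$ the Haar measure on $\bigcup_{j<n}U_j^{-1}U_n$ divided by $|U_n|$.

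(b) Let $Z_1$ be uniform on $U_1$. Independently of the past, put $Z_{n+1}=Z_n$ with probability $|U_n|/|U_{n+1}|$, and otherwise draw $Z_{n+1}$ uniformly from $U_{n+1}\setminus U_n$. By induction, given $\cA_j$, the variable $Z_n$ equals $Z_j$ with probability $|U_j|/|U_n|$, and the rest of its law has density $1/|U_n|$ on $U_n\setminus U_j$. Hence $Z_n$ is uniform on $U_n$ and (C1) holds. Let $\tau_n$ be the Haar measure on $D_n$ divided by $|U_n|$. Then $\rho_n=\delta_e+\tau_n$ and $\sigma_n=(|U_1|/|U_n|)\,\delta_e$ satisfy (C2) and (C3).

(c) Take independent couplings and use the measures $\rho_n\otimes\rho_n'$ and $\tau_n\otimes\tau_n'$. The remaining terms of $(\tau_n+\sigma_n)\otimes(\tau_n'+\sigma_n')$ have total mass tending to zero.
\end{proof}

\begin{Theorem}\label{thm:coupled}
\begin{enumerate}[(i)]
\item If $S=G$, every tempered sequence is coupled.
\item If $S=\NN_0^d$ or $S=\RR_+^d$, every increasing sequence of boxes $\prod_{i=1}^d[0,a_{n,i}]$ whose sides tend to infinity is a strong F{\o}lner sequence, coupled with constant $2^d$.
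\item Every $S$ contains a strong F{\o}lner sequence which is coupled with constant $2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Statement (i) is Proposition~\ref{prop:coupling}(a). For intervals $[0,a_n]$ we have $D_n\subseteq U_n$, so (ii) follows from parts (b) and (c).

For (iii), let $(Q_m)$ be a strong F{\o}lner sequence in $G$, and suppose that $U_1,\dots,U_{n-1}$ have been chosen. Put $K:=\{e\}\cup U_1\cup\dots\cup U_{n-1}$, and take $m\ge n$ with $|K^{-1}Q_m|\le2|Q_m|$. By (S1) there is $g$ with $K^{-1}Q_mg\subseteq S$. Set $U_n:=Q_mg$. This is a strong F{\o}lner sequence by \eqref{eq:bd}, and part (a) applies.
\end{proof}

\section{A dominated ergodic theorem}\label{sec:DET}

Fix an admissible representation and a coupled sequence $(U_n)$ with constant $C$. A \emph{weight} is a Borel function $\theta:S\to[-1,1]$. We first rewrite one step of the random path as an integral over $S$.

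\begin{Lemma}\label{lem:step}
Let $j<n$, let $\theta$ be a weight, and let $\rho$ be a finite measure with $\PP(Z_j^{-1}Z_n\in\cdot\mid\cA_j)\le\rho$. There is an $\cA_j\otimes\mathcal{B}(S)$-measurable function $k$ with $|k(\cdot,g)|\le|\theta(Z_jg)|$ such that
\[
\EE\big[\theta(Z_n)\,T_{Z_j^{-1}Z_n}r\big]=\int_S T_g\,\EE[k(\cdot,g)\,r]\,d\rho(g)
\]
for every integrable, $\cA_j$-measurable, $\cL$-valued random variable $r$.
\end{Lemma}

\begin{proof}
The measure on $\cA_j\otimes\mathcal{B}(S)$ given by $A\times B\mapsto\PP(A\cap\{Z_j^{-1}Z_n\in B\})$ is at most $\PP\otimes\rho$. So it has a density $k_0$ with $0\le k_0\le1$. Put $k(\cdot,g):=k_0(\cdot,g)\,\theta(Z_jg)$ and apply Fubini's theorem.
\end{proof}

We allow random initial data in the main inequality, because this will be needed for singular processes.

\begin{Theorem}[Dominated ergodic theorem]\label{thm:DET}
Let $u$ be an integrable, $\cA_1$-measurable, $\cL$-valued random variable, let $(\theta_n)$ be weights, and put
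\[
a_n:=\EE\big[\theta_n(Z_n)\,T_{Z_1^{-1}Z_n}u\big].
\]
Then for all $\lambda>0$,
\[
\mu\Big(\sup_n|a_n|>\lambda\Big)\le\frac{c}{\lambda}\,\EE\|u\|_1,
\]
where $c=1+\kappa C$ for type (I) and $c=\kappa(1+C)$ for type (II).
\end{Theorem}

\begin{proof}
Consider type (I), and set $t:=\lambda/(1+\kappa C)$. Starting from $u_1:=u$, define recursively
\begin{align*}
m_n&:=\EE|u_n|\in L^1(\Omega), & E_n&:=\{m_n>t\}\setminus(E_1\cup\dots\cup E_{n-1}),\\
r_n&:=\frac{t\,\one_{E_n}}{m_n}\,u_n, & u_{n+1}&:=T_{Z_n^{-1}Z_{n+1}}(u_n-r_n).
\end{align*}
This is well defined by (C1). The variables $u_n$ and $r_n$ are $\cA_n$-measurable, while the sets $E_n\subseteq\Omega$ are non-random and pairwise disjoint.

The multiplier in $r_n$ takes values in $[0,1]$. Thus
\begin{equation}\label{eq:removed}
|u_n-r_n|=|u_n|-|r_n|,\qquad \EE|r_n|=t\,\one_{E_n}.
\end{equation}
The operators contract $\cL$, so $\EE\|u_{n+1}\|_1\le\EE\|u_n\|_1-t\mu(E_n)$. Summing over $n$ gives
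\begin{equation}\label{eq:mass}
t\sum_n\mu(E_n)\le\EE\|u\|_1 .
\end{equation}

By induction and the rule $T_{st}=T_tT_s$,
\[
T_{Z_1^{-1}Z_n}u=u_n+\sum_{j<n}T_{Z_j^{-1}Z_n}r_j .
\]
Multiply by $\theta_n(Z_n)$ and take expectations. We apply Lemma~\ref{lem:step} to each term of the sum, always with the same measure $\rho_n$. This yields functions $k_{j,n}$ bounded by $1$ such that
\[
a_n=\EE[\theta_n(Z_n)u_n]+\int_S T_g\,v_n(g)\,d\rho_n(g),\qquad v_n(g):=\sum_{j<n}\EE[k_{j,n}(\cdot,g)\,r_j].
\]
By \eqref{eq:removed} and the disjointness of the $E_j$,
\[
|v_n(g)|\le t\sum_{j<n}\one_{E_j}\le t .
\]
The bound on $L^\infty$ now gives $|a_n|\le m_n+\kappa Ct$. Outside $\bigcup_nE_n$ we have $m_n\le t$ for all $n$, and therefore $\sup_n|a_n|\le\lambda$. The claim follows from \eqref{eq:mass}.

For type (II), let $P$ be the scalar Koopman representation. Then $|a_n|\le\kappa\,\EE\big[P_{Z_1^{-1}Z_n}|u|\big]$. It remains to apply the first case to $P$ and the initial datum $|u|$.
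\end{proof}

\begin{Corollary}\label{cor:max}
For all $f\in\cL$, all weights $\theta_n$ and all $\lambda>0$,
\[
\mu\Big(\sup_n\frac1{|U_n|}\Big|\int_{U_n}\theta_n(s)\,T_sf\,ds\Big|>\lambda\Big)\le\frac{\kappa c}{\lambda}\,\|f\|_1 .
\]
For type (I), the constant $\kappa c$ may be replaced by $1+\kappa C$.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{thm:DET} to $u=T_{Z_1}f$.
\end{proof}

For a measure preserving group action and a tempered sequence, this is Lindenstrauss's inequality, with constant $1+C$. The next example shows that in a semigroup some compatibility with the order is necessary.

\begin{Example}\label{exa:fail}
Let $S=\NN_0$. Choose integers $p_k\to\infty$ with $p_k\ge1$ and $2^{p_k}\ge L_{k-1}$, where $L_k:=2^{p_k+k}$ and $L_0:=1$. For $k=1,2,\dots$, list the intervals
\[
\{L_k-2^i+1,\dots,L_k\},\qquad i=p_k,\dots,p_k+k .
\]
They form a strong F{\o}lner sequence, tempered with constant $4$.

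Let $\Omega_k$ be a disjoint union of real intervals $J_0,\dots,J_{L_k}$. Here $J_{L_k}$ has length $1$, and $J_t$ has length $2^{-i}$ if $2^{i-1}\le L_k-t<2^i$. Let $Tf$ vanish on $J_0$ and equal $|J_{t+1}|^{-1}\int_{J_t}f$ on $J_{t+1}$. The lengths are non-decreasing in $t$, so $T$ is a positive contraction of $L^1$ and $L^\infty$ on $\Omega:=\bigsqcup_k\Omega_k$.

For $f=\one_{J_0}/|J_0|$ on $\Omega_k$ we have $T^tf=\one_{J_t}/|J_t|$ for $t\le L_k$. The average over the interval with index $i$ therefore equals $1$ on the union of those $J_t$ with $2^{i-1}\le L_k-t<2^i$. This set has measure $1/2$, and these sets are disjoint for different $i$. Thus $\|f\|_1=1$ but $\mu(\sup_nA_nf\ge1)\ge(k+1)/2$, and no weak type $(1,1)$ inequality holds.
\end{Example}

\section{Pointwise ergodic theorems}\label{sec:PET}

The Marcinkiewicz interpolation theorem, whose proof by truncation applies to $Y$-valued functions, shows that an admissible representation extends to uniformly bounded operators on $L^p(\Omega,Y)$ for $1<p<\infty$. By Corollary~\ref{cor:max}, the maximal operator $Mf:=\sup_n|A_nf|$ of a coupled sequence is bounded on these spaces as well. The passage to convergence follows the classical pattern, cf.\ \cite{Kre}.

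\begin{Theorem}\label{thm:PET}
Let $Y$ be reflexive, let $T$ be an admissible representation of $S$, and let $(U_n)$ be a coupled F{\o}lner sequence in $S$. For every $f\in L^p(\Omega,Y)$, $1\le p<\infty$, there is $f^*\in L^p(\Omega,Y)$ such that $T_sf^*=f^*$ for all $s\in S$ and
\[
\lim_{n\to\infty}\|A_nf(\omega)-f^*(\omega)\|_Y=0\qquad\text{for almost every }\omega.
\]
If $\mu$ is finite, then also $A_nf\to f^*$ in $L^p(\Omega,Y)$.
\end{Theorem}

\begin{proof}
First let $f\in\mathcal D:=\cL\cap L^\infty(\Omega,Y)$. By (S1), choose $g_m$ with $W_m:=g_mU_m^{-1}\subseteq S$, and put $b_m:=|W_m|^{-1}\int_{W_m}T_sf\,ds$. For $k\in S$ we have $T_kT_s=T_{sk}$ and
\[
|W_mk\triangle W_m|/|W_m|=|k^{-1}U_m\triangle U_m|/|U_m|\to0 .
\]
Hence $T_kb_m-b_m\to0$ in $L^1$ and in $L^\infty$, and so in $L^2$. The space $L^2(\Omega,Y)$ is reflexive, so a subsequence of $(b_m)$ has a weak limit $f^*$ there. This limit is fixed by all $T_k$. It lies in $\mathcal D$, because $(b_m)$ is bounded in $L^1$ and in $L^\infty$.

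Let $N$ be the linear span of $\{f-T_kf\mid k\in S\}$. Each $f-b_m$ lies in the $L^2$-closure of $N$, and hence so does $f-f^*$. Since $T_sT_k=T_{ks}$,
\[
\|A_n(f-T_kf)\|_\infty\le\kappa\|f\|_\infty\,|kU_n\triangle U_n|/|U_n|\to0 .
\]
Thus $\limsup_n|A_nf-f^*|\le M(f-f^*-h)$ for every $h\in N$. The right hand side can be made arbitrarily small in $L^2$, so $A_nf\to f^*$ almost everywhere.

The space $\mathcal D$ is dense in $L^p(\Omega,Y)$, and the maximal inequalities extend the convergence to all of $L^p(\Omega,Y)$. The map $f\mapsto f^*$ is bounded by Fatou's lemma, so $f^*$ is always fixed. If $\mu$ is finite, norm convergence holds on $\mathcal D$ by bounded convergence, and in general by density.
\end{proof}

\begin{Corollary}\label{cor:chacon}
Let $Y$ be reflexive. Let $T_1,\dots,T_d$ be commuting contractions of $L^1(\Omega,Y)$, each of which is power bounded for $\|\cdot\|_\infty$. Let $(a_{n,i})_n$, $1\le i\le d$, be non-decreasing sequences of positive integers tending to infinity. Then for every $f\in L^1(\Omega,Y)$, the averages
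\[
\frac1{a_{n,1}\cdots a_{n,d}}\sum_{s_1=0}^{a_{n,1}-1}\cdots\sum_{s_d=0}^{a_{n,d}-1}T_1^{s_1}\cdots T_d^{s_d}f
\]
converge almost everywhere.
\end{Corollary}

\begin{proof}
Combine Theorem~\ref{thm:PET} with Theorem~\ref{thm:coupled}(ii).
\end{proof}

\begin{Remark}
The proof of Theorem~\ref{thm:PET} uses the coupling only through the maximal inequality. By the freedom in the weights, the theorem therefore holds for every F{\o}lner sequence in $S$ that is contained in a coupled sequence of comparable measure. Dilated simplices in $\RR_+^d$ are an example.
\end{Remark}

\section{Bounded, additive processes}\label{sec:BAP}

In this section, $T$ is an admissible representation and $(U_n)$ is a coupled \emph{strong} F{\o}lner sequence in $S$.

\begin{Definition}
A map $F:\cF(S)\to\cL$ is a \emph{bounded, additive process} if
\begin{enumerate}[(i)]
\item $\|F(Q)\|_1\le\gamma|Q|$ for some constant $\gamma$ and all $Q\in\cF(S)$,
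\item $F(Q\cup Q')=F(Q)+F(Q')$ for disjoint $Q,Q'\in\cF(S)$,
\item $F(Qs)=T_sF(Q)$ for all $Q\in\cF(S)$ and $s\in S$.
\end{enumerate}
\end{Definition}

Every $f\in\cL$ gives such a process, namely $Q\mapsto\int_QT_sf\,ds$. If $G$ is not discrete, there are others, for instance the counting measure of a stationary point process of finite positive intensity.

By (i) and (ii), $F$ extends to a bounded linear map $F:L^1(S)\to\cL$ with $F(\one_Q)=F(Q)$. By (iii), it maps the translate $\varphi(\cdot\,s^{-1})$ to $T_sF(\varphi)$. Integrating over $s$ gives
\begin{equation}\label{eq:conv}
F(\varphi*\psi)=\int_S\psi(s)\,T_sF(\varphi)\,ds\qquad(\varphi,\psi\in L^1(S)),
\end{equation}
where $\varphi*\psi(x)=\int\varphi(xs^{-1})\psi(s)\,ds=\int\varphi(y)\psi(y^{-1}x)\,dy$.

As in \cite[Section 7]{Pog}, we use the dominating process. Let $F^0(Q)$ be the supremum, in the lattice $L^1(\Omega)$, of the sums $\sum_k|F(Q_k)|$ over all finite Borel partitions of $Q$. These sums increase under refinement and have norm at most $\gamma|Q|$. So the supremum exists and $\|F^0(Q)\|_1\le\gamma|Q|$. The map $F^0$ is additive and extends to a positive operator $L^1(S)\to L^1(\Omega)$ with
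\begin{equation}\label{eq:dom}
|F(\psi)|\le F^0(|\psi|).
\end{equation}
We will not need any equivariance of $F^0$.

The following lemma replaces the approximability assumption of \cite{Pog}. Instead of approximating the process, we truncate the initial datum of the filling scheme.

\begin{Lemma}\label{lem:boundary}
Let $F$ be a bounded, additive process and let $K\subseteq G$ be compact. Let $\theta_n$ be weights which vanish outside $B_n:=U_n\cap\partial_K(U_n)$. Then $F(\theta_n)/|U_n|\to0$ almost everywhere.
\end{Lemma}

\begin{proof}
Let $V_1\supseteq V_2\supseteq\cdots$ be the intersections of $S$ with a basis of compact neighbourhoods of $e$. By (S2) we may put $\varphi_i:=\one_{V_i}/|V_i|$ and $f_i:=F(\varphi_i)$. Since $\varphi_i*\theta_n\to\theta_n$ in $L^1(S)$, equation \eqref{eq:conv} shows that for each $n$,
\begin{equation}\label{eq:approx}
a_n^i:=\EE[\theta_n(Z_n)\,T_{Z_n}f_i]\longrightarrow F(\theta_n)/|U_n|\quad\text{in $\cL$, as } i\to\infty .
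\end{equation}
Put $u^i:=T_{Z_1}f_i$. By \eqref{eq:dom},
\[
\EE|u^i|\le\frac{F^0(\varphi_i*\one_{U_1})}{|U_1|}\le\frac{F^0(V_1U_1)}{|U_1|}=:w .
\]
The function $w\in L^1(\Omega)$ does not depend on $i$.

Fix $R,\lambda>0$ and split $u^i=\one_{\{w\le R\}}u^i+\one_{\{w>R\}}u^i$. Since $a^i_n=\EE[\theta_n(Z_n)T_{Z_1^{-1}Z_n}u^i]$, this gives a corresponding splitting $a_n^i=b_n^i+d_n^i$.

To estimate $b^i_n$, apply Lemma~\ref{lem:step} with $j=1$ and the measure $\tau_n+\sigma_n$ from (C3). The function $k(\cdot,g)$ vanishes unless $g\in U_1^{-1}B_n$, and $U_1^{-1}B_n\subseteq\partial_{KU_1}(U_n)$ by \eqref{eq:bd}. Hence, for $n\ge2$,
\[
\|b_n^i\|_\infty\le\kappa R\,\Big(\frac{|\partial_{KU_1}(U_n)|}{|U_n|}+\sigma_n(S)\Big).
\]
This is at most $\lambda$ for all $n\ge n_0$, where $n_0$ does not depend on $i$. Theorem~\ref{thm:DET}, applied to $(d^i_n)$, now gives
\[
\mu\Big(\sup_{n\ge n_0}|a_n^i|>2\lambda\Big)\le\frac c\lambda\int_{\{w>R\}}w\,d\mu .
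\]
Along a subsequence of the indices $i$, the convergence in \eqref{eq:approx} holds almost everywhere for all $n$. By Fatou's lemma,
\[
\mu\Big(\limsup_n\frac{|F(\theta_n)|}{|U_n|}>2\lambda\Big)\le\frac c\lambda\int_{\{w>R\}}w\,d\mu .
\]
Let $R\to\infty$, and then $\lambda\to0$.
\end{proof}

\begin{Theorem}[Convergence of bounded, additive processes]\label{thm:BAP}
Let $Y$ be reflexive, let $T$ be an admissible representation of $S$, and let $(U_n)$ be a coupled strong F{\o}lner sequence in $S$. For every bounded, additive process $F$ there is a $T$-fixed element $F^*\in\cL$ such that
\[
\lim_{n\to\infty}\Big\|\frac{F(U_n)(\omega)}{|U_n|}-F^*(\omega)\Big\|_Y=0\qquad\text{for almost every }\omega .
\]
If $\mu$ is finite, the convergence also holds in $\cL$. In particular, for $S=G$ these statements hold along every tempered strong F{\o}lner sequence.
\end{Theorem}

\begin{proof}
Choose a compact set $V$ with $e\in V\subseteq S$ and $|V|>0$. Put $\varphi:=\one_V/|V|$ and $f:=F(\varphi)$, and let
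\[
U_n':=U_n\setminus\partial_V(U_n)=\{s\in U_n\mid Vs\subseteq U_n\}.
\]
The function $\varphi*\one_{U_n'}$ takes values in $[0,1]$ and vanishes outside $U_n$. It equals $1$ at every $x$ with $VV^{-1}x\subseteq U_n$. So $\theta_n:=\one_{U_n}-\varphi*\one_{U_n'}$ is a weight vanishing outside $U_n\cap\partial_{VV^{-1}}(U_n)$. By \eqref{eq:conv},
\[
F(U_n)=\int_{U_n}T_sf\,ds-\int_{U_n\cap\partial_V(U_n)}T_sf\,ds+F(\theta_n).
\]
The last two terms are $o(|U_n|)$ almost everywhere, by Lemma~\ref{lem:boundary} applied to the process $Q\mapsto\int_QT_sf\,ds$ and to $F$. They are also $o(|U_n|)$ in the norm of $\cL$. Theorem~\ref{thm:PET} now gives the claim with $F^*=f^*$. The last assertion follows from Theorem~\ref{thm:coupled}(i).
\end{proof}

\begin{Corollary}
Let $X$ be an ergodic point process on $G$, stationary under right translations, with finite intensity $\alpha$. Then $\card(X\cap U_n)/|U_n|\to\alpha$ almost surely along every tempered strong F{\o}lner sequence.
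\end{Corollary}

This includes the statement on Poisson point processes that was withdrawn in \cite{Pog}. For $S=\RR_+^d$, Theorem~\ref{thm:BAP} applies to all increasing boxes with sides tending to infinity, and it needs a bound on $L^\infty$ in place of the majorants of \cite{Sat}.

\section{Almost-additive processes}\label{sec:AAP}

We now take $S=G$ and assume that $Y$ is reflexive. Let $T$ be an admissible representation on $\cL$. Let $\beta$ be a non-negative bounded, additive process for an admissible representation $P$ on $L^1(\Omega,\RR)$, for instance a Koopman representation. Fix a constant $D\ge0$ and an open, precompact neighbourhood $L$ of $e$. Then $\partial_L(Q)$ is open for every $Q$, and we consider the boundary term
\[
b(Q):=\beta\big(Q\cap\partial_L(Q)\big)+D\,|\partial_L(Q)| .
\]
The second summand is the canonical boundary term of \cite[Section 5]{Pog}. The first is random and need not be bounded.

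\begin{Definition}\label{def:aap}
A map $F:\cF(G)\to\cL$ is an \emph{almost-additive process} if
\begin{enumerate}[(i)]
\item $|F(Q)|\le\beta(Q)$ and $F(Qg)=T_gF(Q)$ for all $Q\in\cF(G)$ and $g\in G$,
\item $\big|F(Q)-\sum_kF(Q_k)\big|\le\sum_kb(Q_k)$ for all finite Borel partitions of $Q\in\cF(G)$,
\item the map $(g_0,\dots,g_m)\mapsto F\big(Kg_0\setminus(Kg_1\cup\dots\cup Kg_m)\big)$ is measurable for every compact $K$ and every $m\ge0$.
\end{enumerate}
\end{Definition}

In place of quasi tilings we use a random partition of the type introduced in \cite{CKR}. Let $K$ be compact with
\[
|K|>0,\qquad p:=|\partial_L(K)|/|K|\le1/2 .
\]
Then $K$ has interior points, and $p$ can be made arbitrarily small by the choice of $K$. Let $\Pi$ be a Poisson process on $G\times[0,\infty)$ with intensity $dg\,dt$. Assign $x\in G$ to the point $(g,t)\in\Pi$ with $x\in Kg$ and $t$ minimal.

Almost surely the interiors of the sets $Kg$ cover $G$. So we obtain a partition of $G$ into cells, and each compact set meets only finitely many of them. The cells have the form appearing in (iii). Denote by $C(x)$ the cell of $x$. It has the same law as $C(e)x$, and almost surely it has positive measure. In this section $\EE$ refers to $\Pi$. Put
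\begin{equation}\label{eq:fK}
f_K:=\EE\,\frac{F(C(e))}{|C(e)|}\in\cL,\qquad h_K:=\EE\,\frac{\beta(C(e))}{|C(e)|}\in L^1(\Omega).
\end{equation}
Both integrands are bounded in norm, since $\beta$ is a bounded process.

\begin{Lemma}\label{lem:aap}
Let $U\subseteq G$ be compact and put $B:=U\cap\partial_{\overline L\cup KK^{-1}}(U)$. Then
\[
\Big|F(U)-\int_UT_xf_K\,dx\Big|\le p\,\beta(U)+2\beta(B)+\int_BP_xh_K\,dx+D\big(4p|U|+2|\partial_L(U)|\big).
\]
\end{Lemma}

\begin{proof}
For $x\in G$, consider in order of time the points of $\Pi$ for which $Kg$ meets $Lx$. Let $\nu(x)$ be the number of them that arrive before the first one with $Lx\subseteq Kg$. For each of these points, $xg^{-1}$ is uniform on $L^{-1}K$, and $Lx\not\subseteq Kg$ means that $xg^{-1}\in\partial_L(K)$. So $\nu(x)$ is geometric, and
\[
\PP(\nu(x)\ge1)\le p,\qquad \EE\,\nu(x)\le\frac p{1-p}\le2p .
\]
At most $1+\nu(x)$ cells meet $Lx$, and $Lx\subseteq C(x)$ if $\nu(x)=0$.

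Fix a realization of $\Pi$ and apply (ii) to the partition of $U$ into the sets $C\cap U$. A point $x\in C\cap U\cap\partial_L(C\cap U)$ satisfies $\nu(x)\ge1$ or $x\in B$. A point of $U\setminus\partial_L(U)$ lies in at most $2\nu(x)$ of the sets $\partial_L(C\cap U)$. A point of $\partial_L(U)$ lies in at most $1+\nu(x)$ of them, and no other point lies in any. Hence
\[
\Big|F(U)-\sum_CF(C\cap U)\Big|\le\beta\big(U\cap\{\nu\ge1\}\big)+\beta(B)+2D\int_U\nu\,dx+D\int_{\partial_L(U)}(1+\nu)\,dx .
\]

Next we compare $F(C\cap U)$ with $F(C)\,|C\cap U|/|C|$. Cells of measure zero contribute nothing, by (i). The two expressions agree if $C\subseteq U$. If $C$ meets both $U$ and its complement, then $C\cap U\subseteq B$, because $C\subseteq KK^{-1}x$ for $x\in C$. By (i),
\[
\Big|\sum_CF(C\cap U)-\int_U\frac{F(C(x))}{|C(x)|}\,dx\Big|\le\beta(B)+\int_B\frac{\beta(C(x))}{|C(x)|}\,dx .
\]

Add the two estimates and take expectations. As $C(x)$ has the law of $C(e)x$, the two quotients have expectations $T_xf_K$ and $P_xh_K$. As $\beta$ is a positive linear map on $L^1(G)$, we have $\EE\,\beta(U\cap\{\nu\ge1\})\le p\,\beta(U)$. This proves the lemma.
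\end{proof}

\begin{Theorem}[Convergence of almost-additive processes]\label{thm:AAP}
Let $F$ be an almost-additive process and let $(U_n)$ be a tempered strong F{\o}lner sequence in $G$. Then $F(U_n)/|U_n|$ converges in $Y$ almost everywhere. For every $K$ as above, the limit $F^*$ satisfies
\begin{equation}\label{eq:err}
|F^*-f_K^*|\le\frac{|\partial_L(K)|}{|K|}\,(\beta^*+4D).
\end{equation}
\end{Theorem}

\begin{proof}
Apply Lemma~\ref{lem:aap} to $U=U_n$ and divide by $|U_n|$. The two terms involving $B$ tend to zero almost everywhere by Lemma~\ref{lem:boundary}. By Theorems~\ref{thm:PET} and~\ref{thm:BAP},
\[
\limsup_{n\to\infty}\big|F(U_n)/|U_n|-f_K^*\big|\le p\,(\beta^*+4D).
\]
Using a sequence of sets $K$ with $p\to0$, we see that $F(U_n)(\omega)/|U_n|$ is a Cauchy sequence for almost every $\omega$. The same estimate gives \eqref{eq:err}.
\end{proof}

\section{An IDS model for point processes}\label{sec:IDS}

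For operators on uniformly discrete point sets, \textsc{Lenz} and \textsc{Veseli\'c} \cite{LV} proved the uniform convergence of the eigenvalue counting functions. In \cite[Section 8]{Pog}, convergence in $L^p$ on bounded energy intervals is derived for their model from an almost-additive ergodic theorem. We now obtain uniform convergence without uniform discreteness, and without any bound on the matrix entries.

Let $G$ act measurably and ergodically on a probability space $(\Omega,\mu)$, preserving $\mu$. Let $X(\omega)\subseteq G$ be a locally finite set and let $h_\omega$ be a Hermitian kernel on $X(\omega)$. We assume that the points of $X(\omega)$ can be enumerated measurably, and that the corresponding entries of $h_\omega$ are measurable. We further assume the following.
\begin{itemize}
\item Equivariance: $X(g\omega)=X(\omega)g^{-1}$ and $h_{g\omega}(xg^{-1},yg^{-1})=h_\omega(x,y)$.
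\item Finite range: $h_\omega(x,y)=0$ unless $y\in Lx$, with $L$ as in Section~\ref{sec:AAP}.
\item Finite intensity: $\int_\Omega\card(X(\omega)\cap Q)\,d\mu=\alpha|Q|$ for some $\alpha<\infty$.
\end{itemize}
For $Q\in\cF(G)$, let $H_\omega[Q]$ be the restriction of the matrix $h_\omega$ to $X(\omega)\cap Q$. Let $N_\omega(Q,E)$ be the number of its eigenvalues in $(-\infty,E]$, counted with multiplicity. Adjacency matrices of geometric graphs on a Poisson process are an example.

\begin{Theorem}\label{thm:IDS}
There is a non-decreasing, right-continuous function $\mathcal N:\RR\to[0,\alpha]$, with limits $0$ and $\alpha$ at $-\infty$ and $+\infty$, such that for every tempered strong F{\o}lner sequence $(U_n)$,
\[
\lim_{n\to\infty}\ \sup_{E\in\RR}\Big|\frac{N_\omega(U_n,E)}{|U_n|}-\mathcal N(E)\Big|=0\qquad\text{for almost every }\omega .
\]
\end{Theorem}

\begin{proof}
Put $\beta(Q):=\card(X\cap Q)$ and $D:=0$, and let $T=P$ be the Koopman representation. For a finite partition of $Q$, the non-zero rows of $H_\omega[Q]-\bigoplus_kH_\omega[Q_k]$ are indexed by points of $\bigcup_k\big(Q_k\cap\partial_L(Q_k)\big)$. So this matrix has rank at most $\sum_kb(Q_k)(\omega)$. A Hermitian perturbation of rank $r$ changes the number of eigenvalues in a half-line by at most $r$. Hence, for each $E$, both $Q\mapsto N(Q,E)$ and $Q\mapsto N(Q,E-)$ are almost-additive processes.

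For $K$ and $p$ as in Section~\ref{sec:AAP}, put
\[
\mathcal N_K(E):=\EE\int_\Omega\frac{N_\omega(C(e),E)}{|C(e)|}\,d\mu(\omega).
\]
By dominated convergence, this is the distribution function of a measure of total mass $\alpha$. Its left limits are obtained by replacing $N_\omega(\cdot,E)$ by $N_\omega(\cdot,E-)$.

By ergodicity, $f^*=\int f\,d\mu$ for $f\in L^1(\Omega)$, and $\beta^*=\alpha$. So Theorem~\ref{thm:AAP} shows that $N_\omega(U_n,E)/|U_n|$ converges almost surely, to a limit within $p\alpha$ of $\mathcal N_K(E)$. Likewise, $N_\omega(U_n,E-)/|U_n|$ converges almost surely to a limit within $p\alpha$ of $\mathcal N_K(E-)$.

It follows that the functions $\mathcal N_K$ converge uniformly as $p\to0$. Their limit $\mathcal N$ is the distribution function of a measure of mass $\alpha$, and it does not depend on $(U_n)$. For each $E$, the two almost sure limits above are $\mathcal N(E)$ and $\mathcal N(E-)$.

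Given $\varepsilon>0$, choose $-\infty=E_0<E_1<\dots<E_m=+\infty$ with $\mathcal N(E_{i+1}-)-\mathcal N(E_i)\le\varepsilon$ for all $i$. Almost surely, the normalized counting functions and their left limits converge at all $E_i$; at $+\infty$ this is the convergence of $\beta(U_n)/|U_n|$. By monotonicity in $E$, the upper limit of the supremum in the statement is at most $\varepsilon$. Letting $\varepsilon\to0$ along a sequence finishes the proof.
\end{proof}

\end{document}
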